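\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Power of Static Prices in Multi-Unit Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller holds $m$ identical items and knows the valuations of all buyers. She posts a price on each item and never changes it. An adversary then orders the buyers, and each buyer in turn takes a utility-maximizing bundle of the remaining items, with ties broken by the adversary. What fraction of the optimal welfare can the seller guarantee? For submodular buyers and large $m$, Ezra, Feldman, Roughgarden and Suksompong placed the answer between $5/7$ and $0.802$.

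We close this gap. As $m$ grows, the optimal guarantee converges to a constant $\rho^*$ that is given by an explicit variational formula and satisfies $0.7857<\rho^*<0.7865$. For every $m$, a simple recursion produces prices that guarantee $\rho^*-3/m$.

For the larger class of XOS buyers, the best known guarantee was $1/2$. We show that two distinct prices guarantee $0.52$ for every $m$. A single price is known not to beat $1/2$.
\end{abstract}

\section{Introduction}

Goods such as concert tickets are sold in many identical copies, at prices announced in advance, to buyers who show up one after another. The seller may offer some copies cheaply and hold others back at a higher price, but she does not choose who comes first. We ask how much welfare is lost to this lack of control.

Feldman et al.~\cite{FGL} showed that posted prices secure half of the optimal welfare for XOS buyers, even if the items are different and the seller knows only the distributions of the valuations. In that setting $1/2$ cannot be improved. Ezra et al.~\cite{EFRS} asked how much more is possible when the items are identical and the valuations are known. Their model is the following.

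\medskip
\noindent{\bf Static pricing of identical items.}
There are $m$ items. Buyer $i$ has a nondecreasing valuation $v_i:\{0,\dots,m\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$. The valuation is \emph{submodular} if its \emph{marginals} $v_i(s)-v_i(s-1)$ are nonincreasing in $s$, and \emph{XOS} if $v_i(s)/s$ is nonincreasing in $s$. It is \emph{unit-demand} if $v_i(s)=v_i(1)$ for all $s\ge1$. Unit-demand valuations are submodular, and submodular valuations are XOS.

The seller gives each item a nonnegative price. The buyers arrive in an arbitrary order, and each buys an arbitrary set of unsold items that maximizes her utility, that is, her value minus her payment. We call the result an \emph{outcome}. Its \emph{welfare} is the sum of the buyers' values, which equals the revenue plus the sum of the utilities. Let $\OPT$ be the largest welfare of any allocation; we assume $\OPT>0$. A pricing \emph{guarantees} $\rho$ if every outcome has welfare at least $\rho\cdot\OPT$. Let $\rho_m$ be the supremum of those $\rho$ that can be guaranteed in every market with $m$ items and submodular buyers.

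\medskip
For an example, take three items, two unit-demand buyers of value $2$, and three of value $1$. Here $\OPT=5$. If all prices are at most $1$, the low buyers may take everything. Otherwise the high buyers may come first and leave nothing that a low buyer can afford. So no pricing guarantees more than $4/5$. The example shows the two risks that the seller has to balance: cheap items may go to the wrong buyers, and expensive items may stay unsold because the buyers they were meant for took cheap ones.

Ezra et al.~\cite{EFRS} proved that $\rho_m\ge\max\{2/3,\,5/7-1/m\}$, that $\rho_2=2/3$, and that in large markets one cannot guarantee more than $0.802$. For XOS buyers they showed that the optimal guarantee lies between $1/2$ and $1-1/e$. They also showed that a uniform price cannot beat $1/2$, even for submodular buyers. To our knowledge, these were the best bounds for both classes.

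\subsection{Our Results and Open Problems}

Our main result determines the optimal guarantee for submodular buyers in large markets. A \emph{ladder} is a finite, possibly empty, sequence $q=(q_1,\dots,q_L)$ of numbers in $[0,1)$. Define
\begin{equation}\label{eq:rho}
S(q)=\sum_{j=1}^{L}\prod_{i=1}^{j}q_i,\qquad
T(q)=1+\sum_{j=1}^{L}\prod_{i=1}^{j}\frac{q_i}{1-q_i},\qquad
\rho^*=\inf_q\frac{T(q)}{T(q)+S(q)} .
\end{equation}

\medskip
\noindent{\bf Theorem 1 [main theorem]:}
For every $m$ we have $\rho_m\ge\rho^*-3/m$, and $\lim_{m\to\infty}\rho_m=\rho^*$. The constant satisfies $11/14\le\rho^*<0.7865$.
\medskip

The example above corresponds to the ladder $(1/2)$. One might expect it to be the worst case, since it already contains both risks. It is not. The items that the seller holds back form a smaller market in which the same conflict can be staged again, and each further entry of a ladder repeats it once more.

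The matching pricing is a staircase. Given a welfare target, the seller moves to the next price as early as she can without missing the target in an outcome where sales stop at that price. What remains is to show that she also meets the target when the items sell out. We do this with a potential function derived from~\eqref{eq:rho}.

Our second result shows that full information helps for XOS buyers as well.

\medskip
\noindent{\bf Theorem 2 [XOS buyers]:}
Every market with identical items and XOS buyers has a pricing with at most two distinct prices that guarantees $13/25=0.52$.
\medskip

The proof fixes an allocation that maximizes the total utility at the average price $\OPT/m$. It then compares four pricings and shows that they cannot all fail.

\medskip
\noindent{\bf Main open problem.}
We do not determine the optimal guarantee for XOS buyers, which now lies between $0.52$ and $1-1/e$. We also do not know a closed form for $\rho^*$.

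\subsection{Related Work}

The closest work is that of Ezra et al.~\cite{EFRS}. From it we take the view of a submodular market as a multiset of marginals, and the device of pricing just below a marginal. Their guarantee of $2/3$ uses prices on the two sides of the $m$-th largest marginal, and Lemma~\ref{lem:welfare} extends the accounting in that proof to any number of prices. For XOS buyers we bound revenue and utility separately, as in~\cite{FGL,DFKL}. Comparing a few candidate pricings by means of one extremal object is also how Eden et al.~\cite{EFF} beat $1/2$ for non-identical items and binary unit-demand buyers.

Cohen-Addad et al.~\cite{CEFF} and Hsu et al.~\cite{HMRRV} observed that market-clearing prices do not coordinate buyers who break ties on their own. If prices may be updated between arrivals, the optimal welfare is attainable for unit-demand buyers~\cite{CEFF} and in some further cases~\cite{BEF}. Our prices are never updated.

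Static prices for many copies of an item are also studied in the literature on prophet inequalities; see~\cite{CDL} for one type of item and~\cite{CDHW,Huang} for several. With one type of item and unit-demand buyers, the guarantees there tend to $1$ as the supply grows. This is consistent with Theorem~1, because those guarantees need atomless distributions or a seller who controls ties. In our hard markets many buyers have exactly the same value.

\section{Proof of Main Result}\label{sec:main}

Let $r^*=\sup_q S(q)/T(q)$, so that $\rho^*=1/(1+r^*)$. The ladder $(1/2)$ shows that $r^*\ge1/4$. Comparing~\eqref{eq:rho} term by term gives
\begin{equation}\label{eq:TS}
T(q)\ge 1+S(q).
\end{equation}
In particular $r^*\le1$. If $(\alpha,q)$ denotes the ladder obtained by putting $\alpha$ in front of $q$, then
\begin{equation}\label{eq:rec}
S(\alpha,q)=\alpha\,(1+S(q)),\qquad T(\alpha,q)=1+\frac{\alpha}{1-\alpha}\,T(q).
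\end{equation}

For $r\in[1/4,1]$, an \emph{$r$-potential} is a function $G:[r,1]\to\mathbb R$ such that $G(r)\le1$, $G(1)=0$, and
\begin{equation}\label{eq:pot}
G(x)\ \ge\ 1-x+\Big(1-\frac{x}{x'}\Big)G(x')\qquad\text{whenever } r\le x\le x'\le1 .
\end{equation}
The choice $x'=x$ shows that $G(x)\ge1-x$.

\begin{lemma}\label{lem:potential}
An $r^*$-potential exists.
\end{lemma}

\begin{proof}
For $x\in[r^*,1]$ let $G(x)=\sup_q\,(1+S(q)-xT(q))$. By the definition of $r^*$ we have $G(x)\le1$. By~\eqref{eq:TS} we have $G(1)\le0$, and the empty ladder gives equality. Given $x\le x'$, put $\alpha=1-x/x'$. By~\eqref{eq:rec}, every ladder $q$ satisfies
\[
G(x)\ \ge\ 1+S(\alpha,q)-xT(\alpha,q)\ =\ 1-x+\alpha\,\big(1+S(q)-x'T(q)\big).
\]
Taking the supremum over $q$ gives~\eqref{eq:pot}.
\end{proof}

\subsection{Positive Result}

Fix a market with submodular buyers, and consider the multiset of all marginals of all buyers. Then $\OPT$ is the sum of the $m$ largest marginals.

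We specify a pricing by \emph{nominal prices} $0<\pi_1\le\dots\le\pi_m$. The actual price of item $i$ is $\pi_i-\varepsilon$, where $\varepsilon\in(0,\pi_1)$ is so small that no interval $[\pi_i-\varepsilon,\pi_i)$ contains a marginal.

\begin{lemma}\label{lem:welfare}
Consider an outcome in which $z$ items are sold. If $z=m$, the welfare is at least $\pi_1+\dots+\pi_m$. If $z<m$, let $N$ be the number of marginals that are at least $\pi_{z+1}$, and let $F$ be their sum. Then $N\le z$, and the welfare is at least $F+\pi_1+\dots+\pi_{z-N}$.
\end{lemma}

\begin{proof}
Every buyer takes cheapest available items. After renaming items of equal price, the items sold are therefore $1,\dots,z$. If a buyer takes $s$ items, call her first $s$ marginals \emph{used}, and pair them with her items. The welfare is the sum of the used marginals.

A buyer's last used marginal is at least the actual price of each of her items, since otherwise she would drop that item. By submodularity the same holds for all her used marginals. By the choice of $\varepsilon$, the marginal paired with item $i$ is thus at least $\pi_i$. This settles the case $z=m$.

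If $z<m$, no buyer gained by adding item $z+1$, so all unused marginals are smaller than $\pi_{z+1}$. Hence the $N$ marginals in the statement are used. The other $z-N$ used marginals are paired with distinct items, so their sum is at least $\pi_1+\dots+\pi_{z-N}$.
\end{proof}

\begin{lemma}\label{lem:pricing}
Let $r\in[1/4,1)$, and suppose that an $r$-potential exists. Then every market with $m$ items and submodular buyers has a pricing that guarantees $\frac1{1+r}-\frac3m$.
\end{lemma}

\begin{proof}
Let $G$ be an $r$-potential and let $V=\OPT/(1+r)$. Let $w_0$ be the $m$-th largest marginal, and let $w_1<\dots<w_J$ be the distinct values of the marginals that exceed $w_0$. For $1\le j\le J$, let $N_j$ be the number of marginals that are at least $w_j$, and let $F_j$ be their sum. Put $N_{J+1}=F_{J+1}=0$. Then $N_1<m$ and
\begin{equation}\label{eq:opt}
\OPT=F_1+(m-N_1)\,w_0 .
\end{equation}

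If $F_1\ge V$, give every item the nominal price $w_1$. At most $N_1<m$ items are sold, and by Lemma~\ref{lem:welfare} the welfare is at least $F_1$. So assume that $F_1<V$. Then $w_0>0$ by~\eqref{eq:opt}, and we scale the values so that $w_0=1$. In particular $\OPT\ge m$. Write $\bar w_j=\min\{w_j,1/r\}$.

\medskip
\noindent\emph{The staircase.}
We define real numbers $0=z_0\le z_1\le\dots\le z_{J+1}$ recursively. Suppose that $z_0,\dots,z_{j-1}$ are known. Let $P_j$ be the step function that equals $\bar w_i$ on $[z_i,z_{i+1})$ for $0\le i<j-1$, and equals $\bar w_{j-1}$ on $[z_{j-1},\infty)$. Define $y_j>0$ and $z_j$ by
\[
\int_0^{y_j}P_j(y)\,dy=V-F_j,\qquad z_j=y_j+N_j .
\]
We must check that $z_j\ge z_{j-1}$ for $j\ge2$. The functions $P_j$ and $P_{j-1}$ agree below $z_{j-1}$, and $y_{j-1}\le z_{j-1}$. Hence
\begin{equation}\label{eq:step}
\int_{y_{j-1}}^{y_j}P_j(y)\,dy=F_{j-1}-F_j=w_{j-1}(N_{j-1}-N_j).
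\end{equation}
Since $0<P_j\le w_{j-1}$, this gives $y_j-y_{j-1}\ge N_{j-1}-N_j$, as required.

Let $P=P_{J+1}$, let $R(y)=\int_0^yP$, and let $M=z_{J+1}=y_{J+1}$. The function $P$ is nondecreasing, takes values in $[1,1/r]$, and agrees with $P_j$ below $z_j$. Therefore $R(y_j)=V-F_j$ for all $j$, and in particular $R(M)=V$. Equation~\eqref{eq:step} can be rewritten as
\begin{equation}\label{eq:length}
z_{j+1}-z_j=\int_{y_j}^{y_{j+1}}\Big(1-\frac{P(y)}{w_j}\Big)\,dy\qquad(1\le j\le J).
\end{equation}

\medskip
\noindent\emph{The staircase fits into the supply.}
We claim that $M\le m$. Let $1\le j\le J$ and $y\in[y_j,y_{j+1})$. Then $y<z_{j+1}$, so $P(y)\le\bar w_j$. It follows that
\[
G(rP(y))\ \ge\ 1-rP(y)+\Big(1-\frac{P(y)}{w_j}\Big)G(r\bar w_j).
\]
Indeed, if $\bar w_j=w_j$ this is~\eqref{eq:pot}. Otherwise $G(r\bar w_j)=G(1)=0$, and it is the inequality $G(x)\ge1-x$. For $y\in[0,y_1)$ we use only $G(rP(y))\ge1-rP(y)$. Integrating over $[0,M)$ and applying~\eqref{eq:length}, we obtain
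\[
\int_0^MG(rP(y))\,dy\ \ge\ M-rV+\sum_{j=1}^J(z_{j+1}-z_j)\,G(r\bar w_j).
\]
By the definition of $P$, the left-hand side equals $z_1G(r)+\sum_{j=1}^J(z_{j+1}-z_j)G(r\bar w_j)$. The two sums cancel. Using $G(r)\le1$, $z_1=V-F_1+N_1$ and~\eqref{eq:opt}, we get
\[
M\ \le\ z_1+rV\ =\ \OPT-F_1+N_1\ =\ m .
\]

\medskip
\noindent\emph{The prices.}
Set $\pi_i=P(i-1)$ for $1\le i\le m$. For every integer $y$ with $0\le y\le m$,
\[
\sum_{i=1}^y\pi_i\ \ge\ R(y)-\sum_{i=1}^y\big(P(i)-P(i-1)\big)\ \ge\ R(y)-\Big(\frac1r-1\Big)\ \ge\ R(y)-3 .
\]
Consider an outcome in which $z$ items are sold, and apply Lemma~\ref{lem:welfare}. If $z=m$, the welfare is at least $R(m)-3\ge R(M)-3=V-3$.

If $z<m$, let $j$ be the least index with $\bar w_j=P(z)=\pi_{z+1}$. Then $z\ge z_j$. We cannot have $j=0$, because at least $m>z$ marginals are at least $w_0$. By the minimality of $j$ we have $\bar w_{j-1}<\bar w_j\le 1/r$, and hence $w_{j-1}<\bar w_j\le w_j$. So the marginals that are at least $\pi_{z+1}$ are exactly those that are at least $w_j$. The welfare is therefore at least
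\[
F_j+R(z-N_j)-3\ \ge\ F_j+R(y_j)-3\ =\ V-3 .
\]
As $\OPT\ge m$, the lemma follows.
\end{proof}

The potential appears only in the analysis. Given $r$, the prices are computed from the sorted marginals by polynomially many arithmetic operations.

\subsection{Negative Result}

We now turn ladders into markets. The construction needs entries that are at most $1/2$, so we first show that this restriction does not affect $\rho^*$.

\begin{lemma}\label{lem:half}
The supremum of $S(q)/T(q)$ over nonempty ladders with rational entries in $(0,1/2]$ is $r^*$.
\end{lemma}

\begin{proof}
It suffices to consider a ladder $q$ whose ratio $r=S(q)/T(q)$ is at least $1/4$. Keep $r$ fixed, and view $S(q)-rT(q)$ as a function of a single entry $q_j$. Let $q'=(q_{j+1},\dots,q_L)$, $c=\prod_{i<j}q_i$ and $a=\prod_{i<j}(1-q_i)^{-1}\ge1$. The derivative with respect to $q_j$ is
\[
c\,\Big(1+S(q')-\frac{ra}{(1-q_j)^2}\,T(q')\Big).
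\]
For $q_j\ge1/2$ the coefficient of $T(q')$ has absolute value at least $1$, so the derivative is nonpositive by~\eqref{eq:TS}. We may therefore lower the entries that exceed $1/2$ to $1/2$, one at a time, while keeping $S-rT\ge0$. Deleting a zero entry together with all later entries changes neither $S$ nor $T$. Finally, $S/T$ is continuous, so the entries can be approximated by rationals.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $q$ be a nonempty ladder with rational entries in $(0,1/2]$, and write $S=S(q)$ and $T=T(q)$. Then $\limsup_{m\to\infty}\rho_m\le T/(T+S)$. This holds even if all buyers are unit-demand.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the products $q_1\cdots q_j$. For large $m$, let $\lambda$ be the largest multiple of $D$ with $\lambda(1+S)\le m$. The remainder $e=m-\lambda(1+S)$ is smaller than $D(1+S)$. For $0\le j\le L$ put
\[
c_j=\lambda\prod_{i=1}^jq_i,\qquad a_j=\prod_{i=1}^j\frac1{1-q_i},\qquad z_j=c_0+\dots+c_{j-1}.
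\]
The $c_j$ are positive integers, $1=a_0<\dots<a_L$, and $\sum_{j=0}^Lc_ja_j=\lambda T$.

The market has the following unit-demand buyers:
\begin{itemize}
\item $m$ buyers of value $a_0$;
\item $c_{j-1}-c_j$ buyers of value $a_j$, for each $1\le j<L$;
\item $c_{L-1}$ buyers of value $a_L$.
\end{itemize}
Since $q_j\le1/2$, there are at least $c_j$ buyers of value $a_j$ for every $j$. For $1\le k\le L$, exactly $c_{k-1}$ buyers have value at least $a_k$. The identity $(c_{j-1}-c_j)a_j=c_{j-1}a_{j-1}$ shows that their total value is $\sum_{j=k-1}^Lc_ja_j$. Serving the $c_0$ buyers of value at least $a_1$, together with $\lambda S$ buyers of value $1$, gives $\OPT\ge\lambda(T+S)$.

Let $p_1\le\dots\le p_m$ be any prices. For $0\le j<L$, \emph{round $j$} consists of the arrival of $c_j$ buyers of value $a_j$. If exactly the first $z_j$ items have been sold and $p_{z_{j+1}}\le a_j$, these buyers may take the next $c_j$ items, one each. We distinguish two cases.

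Suppose first that $p_{z_k}\le a_{k-1}$ for all $1\le k\le L$. Run rounds $0,\dots,L-1$. This leaves $c_L+e$ items, each of which adds at most $a_L$ to the welfare. The welfare is thus at most $\lambda T+ea_L$.

Otherwise, let $k\ge1$ be least with $p_{z_k}>a_{k-1}$. Run rounds $0,\dots,k-2$, which sell the first $z_{k-1}$ items. Then let the $c_{k-1}$ buyers of value at least $a_k$ arrive. If they all buy, the first $z_k$ items are gone. If one of them does not, every remaining item costs at least $a_k$. In both events every remaining item costs more than $a_{k-1}$, so no later buyer takes anything. The welfare is at most
\[
\sum_{j=0}^{k-2}c_ja_j+\sum_{j=k-1}^Lc_ja_j=\lambda T .
\]

Hence $\rho_m\le(\lambda T+ea_L)/(\lambda(T+S))$. As $m$ grows, $e$ stays bounded and $\lambda\to\infty$.
\end{proof}

\begin{thm}\label{thm:main}
For every $m$ we have $\rho_m\ge\rho^*-3/m$, and $\lim_{m\to\infty}\rho_m=\rho^*$. Moreover, $11/14\le\rho^*<0.7865$.
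\end{thm}

\begin{proof}
Lemmas~\ref{lem:half} and~\ref{lem:hard} give $\limsup_m\rho_m\le\rho^*$. Proposition~\ref{prop:explicit} in the appendix exhibits a $\frac3{11}$-potential, so $\rho_m\ge\frac{11}{14}-\frac3m$ by Lemma~\ref{lem:pricing}. Together these bounds show that $\rho^*\ge11/14$, and in particular that $r^*<1$. We can now apply Lemma~\ref{lem:pricing} to the potential of Lemma~\ref{lem:potential}. This yields $\rho_m\ge\rho^*-3/m$, and hence the limit.

Finally, the ladder $(\frac9{20},\frac27,\frac16,\frac1{11})$ has $S=\frac{927}{1540}$ and $T=\frac{3049}{1375}$. So $\rho^*\le\frac{85372}{108547}<0.7865$.
\end{proof}

\section{XOS Buyers}\label{sec:xos}

In this section all buyers are XOS. We scale values so that $\OPT=1$, and we measure sets of items as fractions of the supply. Thus a single item has \emph{size} $1/m$, and valuations are functions of size. An item has \emph{unit price} $p$ if it costs $p/m$. All sizes below are multiples of $1/m$, so no rounding is needed.

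The \emph{excess} of an allocation is its value minus its total size. Let $\kappa\in[0,1]$ be the largest excess of any allocation. Fix an allocation that attains it, call it the \emph{core}, and let $t$ be its size. The core has value $\kappa+t$.

\subsection{Unsold Items}

Unsold items tell us two things about an outcome. The first is the usual lower bound on the utilities.

\begin{lemma}\label{lem:utility}
Consider an allocation of size $s>0$ and value $y$. Suppose that in some outcome a set of unsold items has size $\ell\le s$ and total price $C$. Then the utilities in this outcome sum to at least $(\ell/s)\,y-C$.
\end{lemma}

\begin{proof}
We may assume that $\ell>0$. Consider a buyer $i$ who receives size $s_i>0$ in the allocation. She could have bought a cheapest subset of size $\min\{s_i,\ell\}$ of the given set. By the XOS property, her utility is therefore at least $\min\{s_i,\ell\}\cdot(v_i(s_i)/s_i-C/\ell)$. Her utility is also nonnegative, and $\min\{s_i,\ell\}\ge s_i\ell/s$. So it is at least $(s_i\ell/s)(v_i(s_i)/s_i-C/\ell)$. Now sum over $i$.
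\end{proof}

The second is that many cheap items can remain unsold only if some allocation has a large excess.

\begin{lemma}\label{lem:left}
Suppose that in some outcome a set of unsold items has size $\ell$, and all of them have unit price at most $p<1$. Then $\ell\le\kappa/(1-p)$.
\end{lemma}

\begin{proof}
Assume that $\ell>0$. Let $x_i$ be the size bought by buyer $i$, and let $(s_i)$ be an optimal allocation with $\sum_is_i=1$. This allocation has excess $0$. No buyer gained by adding unsold items, so
\begin{equation}\label{eq:add}
v_i(x_i)\ge v_i(x_i+d)-pd\qquad\text{for every size } d\le\ell .
\end{equation}
We find an allocation of excess at least $(1-p)\ell$.

Suppose first that $s_i\ge x_i+\ell$ for some $i$, and let $a=v_i(s_i)/s_i$. By~\eqref{eq:add} and the XOS property,
\[
v_i(x_i)-x_i\ \ge\ (a-1)(x_i+\ell)+(1-p)\ell .
\]
If $a\ge1$, give $x_i$ to buyer $i$ and nothing to the others. If $a<1$, the right-hand side is at least $v_i(s_i)-s_i+(1-p)\ell$, and we replace $s_i$ by $x_i$ in the optimal allocation.

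Otherwise $s_i<x_i+\ell$ for all $i$. Give each buyer $\min\{s_i,x_i\}$, and let $\Delta=\sum_i\max\{s_i-x_i,0\}$. This allocation has size $1-\Delta$, and by~\eqref{eq:add} its value is at least $1-p\Delta$. Its excess is thus at least $(1-p)\Delta$, and $\Delta\ge1-\sum_ix_i\ge\ell$.
\end{proof}

\subsection{Choosing the Prices}

Let $V=13/25$. Call an outcome \emph{bad} if its welfare is below $V$, and say that a pricing \emph{fails} if it has a bad outcome. We first extract information from the failure of uniform prices.

\begin{lemma}\label{lem:uniform}
Suppose that every uniform price fails. Then $\kappa>4/25$ and $0<t\le25\kappa/144$. Moreover, for every $p\in[V,1)$ there is an allocation of size $z_p>0$ and value $y_p$ such that
\[
z_p\ge1-\frac{\kappa}{1-p},\qquad
V>y_p\ge pz_p+\kappa+(1-p)t,\qquad
\frac{y_p}{z_p}\ge\frac{pV}{V-\kappa-(1-p)t}.
\]
\end{lemma}

\begin{proof}
Take a bad outcome at the uniform unit price $p\in[V,1)$. Let $y_p<V$ be its welfare, $z_p$ the size sold, and $\ell=1-z_p$. Lemma~\ref{lem:left} gives $\ell\le\kappa/(1-p)$, which is the first inequality.

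For $p=3/5$, apply Lemma~\ref{lem:utility} to an optimal allocation of size $1$. We get
\[
V>\tfrac35(1-\ell)+\tfrac25\ell\ \ge\ \tfrac35-\tfrac\kappa2 .
\]
Hence $\kappa>4/25$, and so $t>0$.

Now consider any $p\in[V,1)$ with $(2p-1)t\le\kappa$, and apply Lemma~\ref{lem:utility} to the core. If $\ell\le t$, it gives $y_p\ge p+\ell\,(\kappa/t+1-2p)\ge V$, a contradiction. So $\ell>t$, and unsold items of size $t$ give
\begin{equation}\label{eq:yp}
y_p\ge pz_p+\kappa+(1-p)t .
\end{equation}
This applies to $p=V$, because $(2V-1)t\le1/25<\kappa$. For that price, \eqref{eq:yp} implies
\[
(1-V)\,t<V\ell-\kappa\le\frac{V\kappa}{1-V}-\kappa=\frac{\kappa}{12}.
\]
Thus $t\le25\kappa/144$. In particular $t\le\kappa$, so~\eqref{eq:yp} holds for every $p\in[V,1)$.

Finally, let $u=\kappa+(1-p)t$. Since $y_p\ge u>0$, we have $z_p>0$. From $pz_p\le y_p-u$ and $y_p<V$ we get $y_p/z_p\ge py_p/(y_p-u)\ge pV/(V-u)$.
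\end{proof}

Buyers who purchase at a high price have more utility at a lower one. This rules out small values of $\kappa$.

\begin{lemma}\label{lem:large}
If every uniform price fails, then $\kappa>2/7$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\le2/7$. Apply Lemma~\ref{lem:uniform} with $p=1-5\kappa/4$, which lies in $[V,1)$. Then $z_p\ge1/5$. Also $p-2(V-\kappa)=3\kappa/4-1/25>0$, and therefore $y_p/z_p\ge pV/(V-\kappa)\ge2V$.

Consider any outcome at the uniform unit price $V$, and let $\ell$ be the unsold size. By Lemma~\ref{lem:left}, $V\ell\le13\kappa/12$. We apply Lemma~\ref{lem:utility} to the allocation of size $z_p$. If $\ell\le z_p$, the welfare is at least $V(1-\ell)+(2V-V)\ell=V$. If $\ell>z_p$, it is at least
\[
V(1-\ell)+y_p-Vz_p\ \ge\ V-\frac{13\kappa}{12}+\kappa+\frac{p-V}{5}\ =\ V+\frac{12}{125}-\frac\kappa3\ >\ V .
\]
So the uniform price $V$ does not fail, a contradiction.
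\end{proof}

At this point the core is known to be small and valuable, and the seller can afford to hold items back for it.

\begin{thm}\label{thm:xos}
Every market with identical items and XOS buyers has a pricing with at most two distinct prices that guarantees $13/25$.
\end{thm}

\begin{proof}
We may assume that every uniform price fails. Then $\kappa>2/7$ and $0<t\le25\kappa/144<1/2$. Give items of total size $2t$ the unit price $P=(\kappa+t)/(3t)$, and call them \emph{expensive}. Give the other items the unit price $1/3$, and call them \emph{cheap}. The core has value $3Pt$, and $P\ge2/3$ because $t\le\kappa$. The sum of all prices is
\[
B=\frac{1-2t}{3}+2Pt=\frac{1+2\kappa}{3}>\frac{11}{21}>V .
\]
Suppose that this pricing has a bad outcome. Let $W<V$ be its welfare, and let $\ell$ be the size of the unsold cheap items.

Assume first that $\ell=0$, and let $\ell'\le2t$ be the size of the unsold expensive items. The revenue is $B-P\ell'$. By Lemma~\ref{lem:utility} for the core, the utilities sum to at least $2P\min\{\ell',t\}\ge P\ell'$. So $W\ge B$, a contradiction.

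Hence $\ell>0$. Then no expensive item is sold, and the revenue is $(1-2t-\ell)/3$. If $\ell\le t$, apply Lemma~\ref{lem:utility} to the core, using the unsold cheap items together with expensive items of size $t-\ell$. This gives
\[
W\ \ge\ \frac{1-2t-\ell}{3}+3Pt-\frac\ell3-P(t-\ell)\ =\ B+\Big(P-\frac23\Big)\ell\ \ge\ B,
\]
again a contradiction.

So $\ell>t$. Now Lemma~\ref{lem:utility} for the core, with cheap items only, gives $W\ge(1-\ell)/3+\kappa$. Since $W<V$, we have $\ell>3\kappa-14/25$. On the other hand, $\ell\le3\kappa/2$ by Lemma~\ref{lem:left}. These bounds and $\kappa>2/7$ imply
\begin{equation}\label{eq:range}
\kappa<\frac{28}{75}\qquad\text{and}\qquad \ell>0.297 .
\end{equation}

Let $z$ and $y$ be the size and value of the allocation that Lemma~\ref{lem:uniform} provides for $p=3/5$. We apply Lemma~\ref{lem:utility} to this allocation. If $\ell\ge z$, then
\begin{align*}
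W\ &\ge\ \frac{1-2t-\ell}{3}+y-\frac z3
\ \ge\ \frac{1-2t}{3}-\frac\kappa2+\frac4{15}\Big(1-\frac{5\kappa}2\Big)+\kappa+\frac{2t}5\\
&=\ \frac35-\frac\kappa6-\frac{4t}{15}\ \ge\ \frac35-\frac{23\kappa}{108}\ >\ V,
\end{align*}
where the last step uses~\eqref{eq:range}. If $\ell<z$, we use the last inequality of Lemma~\ref{lem:uniform}. As $V-\kappa<0.235$ and $1/(1-x)\ge1+x$ for $x<1$, it gives
\[
\frac yz\ \ge\ \frac{0.312}{0.235-0.4\,t}\ \ge\ 1.327+2.25\,t .
\]
Together with~\eqref{eq:range}, this yields
\[
W\ \ge\ \frac{1-2t}{3}+\Big(\frac yz-\frac23\Big)\ell\ \ge\ \frac{1-2t}{3}+0.297\,(0.66+2.25\,t)\ >\ 0.529\ >\ V .
\]
Both cases contradict $W<V$, so the pricing has no bad outcome.
\end{proof}

The proof uses only three uniform unit prices, namely $3/5$, $13/25$ and $1-5\kappa/4$. One of these, or the pricing with two prices above, therefore attains the guarantee.

\appendix
\section*{APPENDIX}

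\section{An Explicit Potential}

The following function supplies the numerical lower bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:explicit}
Let $h(\delta)=6\delta^2/(24-17\delta)$. Then $G(x)=1-x+h(1-x)$ is a $\frac3{11}$-potential.
\end{proposition}

\begin{proof}
We have $G(1)=0$, and $G(3/11)=1$ because $h(8/11)=3/11$. With $\delta=1-x$ and $s=1-x'$, inequality~\eqref{eq:pot} becomes
\[
(\delta-s)\,K(s)\le h(\delta)\quad\text{for } 0\le s\le\delta\le\tfrac8{11},
\qquad\text{where}\quad
K(s)=\frac{s+h(s)}{1-s}=\frac{s\,(24-11s)}{(24-17s)(1-s)} .
\]
This is clear for $s=0$. Fix $s>0$ and put $u=1/\delta\ge11/8$. Then
\[
\frac{\delta-s}{h(\delta)}=\frac{(1-su)(24u-17)}{6}.
\]
This is a concave quadratic in $u$. Its maximum over all real $u$ is $(24-17s)^2/(576s)$, attained at $u_0=\frac1{2s}+\frac{17}{48}$.

If $s\le1/2$, then $187s\le96$, and hence
\[
\frac{(\delta-s)K(s)}{h(\delta)}\ \le\ \frac{(24-11s)(24-17s)}{576\,(1-s)}\ =\ \frac{576-672s+187s^2}{576-576s}\ \le\ 1 .
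\]

If $s>1/2$, then $u_0<65/48<11/8$, so it suffices to treat $\delta=8/11$. After clearing denominators, the inequality $(\frac8{11}-s)K(s)\le\frac3{11}$ reads
\[
72-315s+403s^2-121s^3\ge0 .
\]
Write $s=\frac12+\eta$ with $0<\eta\le\frac5{22}$. The left-hand side equals
\[
\tfrac18-\tfrac{11}4\eta+\tfrac{443}2\eta^2-121\eta^3\ \ge\ \tfrac18-\tfrac{11}4\eta+194\eta^2 ,
\]
and the last quadratic is positive because its discriminant is negative.
\end{proof}

\end{document}
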